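\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a smoothing criterion]{A short proof of the smoothing criterion for schemes with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tziolas' theorem that a local complete intersection $X$ with $T^1(X)$ globally generated and $H^1(T^1(X))=H^2(T_X)=0$ is formally smoothable. The proof shows that every formal deformation with general first order term is a smoothing. We also show that the $\QQ$-Gorenstein part of the theorem is false as stated, $\PP(1,1,4,4)$ being a counterexample. We prove that part when the non-Gorenstein locus is finite, and we prove a corrected version in general.
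\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the main smoothing criterion of Tziolas~\cite[Theorem 12.5]{Tzi10}. Criteria of this kind are needed to decide whether a stable variety is a limit of smooth ones, and to construct Fano varieties from their degenerations. In both problems the singular locus usually has positive dimension.

Let $X$ be a proper, pure and reduced scheme over a field of characteristic zero. The criterion consists of two assertions.
\begin{enumerate}
\item[(A)] If $X$ is a local complete intersection, $T^1(X)$ is globally generated and $H^1(T^1(X))=H^2(T_X)=0$, then $X$ has a formal smoothing.
\item[(B)] If $X$ is $\QQ$-Gorenstein and locally smoothable, its index 1 covers are local complete intersections, $T^1_{qG}(X)$ is globally generated and $H^1(T^1_{qG}(X))=H^2(T_X)=0$, then $X$ has a formal $\QQ$-Gorenstein smoothing.
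\end{enumerate}

Earlier smoothing theorems, by R.~Friedman~\cite{Fr83} and by Y.~Kawamata and Y.~Namikawa~\cite{KN94}, concerned normal crossing varieties. To prove (A), Tziolas constructs a formal family over $k[[t_1,\dots,t_s]]$, shows that its total space is regular, passes from this to generic smoothness, and restricts to an arc. The third step is delicate, because the family is not a morphism of finite type. For (B) he indicates that the argument should be repeated on the index 1 covers. A.~Nobile~\cite{No22} gave conditions under which a formal smoothing yields a geometric one. B.~Fantechi and R.~M.~Mir\'o-Roig~\cite{FM25} found an independent argument, which applies generic smoothness to a family over a Hilbert scheme and allows $X$ to be non-reduced. It needs an algebraic family. They obtain one when $X$ is projective and either $\omega_X^{\pm1}$ is ample or $H^2(\sheaf_X)=0$, so their argument does not give (A) in general.

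We use only one parameter, and we show that the question is decided at first order. A singular point of the generic fiber would give an arc, and differentiating this arc with respect to the coefficients of the first order deformation contradicts the global generation of $T^1(X)$. No hull, algebraization or generic smoothness theorem is involved. Differentiation with respect to generic coefficients is a classical device in proofs of Bertini's theorem, cf.~\cite{Za44}, and testing on arcs is familiar from Teissier's idealistic Bertini theorem~\cite{Te77}. For isolated singularities, first order criteria for a deformation to be a smoothing can be found in~\cite{FL22},~\cite{Ten26}.

The contents are as follows.

In section 2 we recall the standard deformation theory that we need. In section 3 we prove Lemma~\ref{key}, a statement about polynomials on which everything else rests.

In section 4 we deduce (A), without assuming that $X$ is proper or reduced. A reader interested only in (A) may take $n=1$ in Lemma~\ref{key} and stop there.

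In sections 5 and 6 we turn to (B), which cannot be proved as it stands. The results are,
\begin{enumerate}
\item (B) holds if $X$ has finitely many non-Gorenstein points, and so for all surfaces (Theorem~\ref{qG}.2).
\item (B) holds in every dimension if local smoothability is replaced by the existence of a formal $\QQ$-Gorenstein deformation with Gorenstein generic fiber. This condition is also necessary (Theorem~\ref{qG}.1).
\item The threefold $\PP(1,1,4,4)$ satisfies the hypotheses of (B) but not its conclusion (section 6).
\end{enumerate}

\section{Preliminaries}\label{prelim}

\begin{enumerate}
\item Throughout, $k$ is a field of characteristic zero and $X$ is a separated equidimensional scheme of finite type over $k$. A \emph{formal deformation} $\mathfrak{X}$ of $X$ is a compatible sequence of flat deformations over the rings $k[t]/(t^n)$. It is a \emph{formal smoothing} if the Fitting ideal $\Fitt_{\dim X}(\Omega_{\mathfrak{X}/k[[t]]})$ of the sheaf of continuous differentials contains a power of $t$~\cite[Definition 11.6]{Tzi10}.

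\item Let $x=(x_1,\dots,x_N)$ and let $F\in k[x][[t]]^c$ be a column vector. We write $(F)$ for the ideal of its entries, $\partial F$ for the $c\times N$ matrix $(\partial F_j/\partial x_l)$, and $I_c(\partial F)$ for the ideal of its $c\times c$ minors, which is zero if $c>N$. We call $F$ \emph{transversal} if $(F)+I_c(\partial F)$ contains a power of $t$.

\item A local complete intersection $X$ is covered by finitely many \emph{charts} $U=\Spec k[x]/(f)$, with $f\in k[x]^c$ and $N-c=\dim X$. (To invert a function $h$, add a variable $y$ and the equation $yh-1$.) The module $T^1(U)$ is the cokernel of $\partial f\colon\sheaf_U^N\to\sheaf_U^c$. Deformations of $U$ are obtained by lifting $f$, and equations chosen for one deformation lift to equations for any extension of it. So a formal deformation is given on $U$ by some $F\in k[x][[t]]^c$ lifting $f$. The Fitting ideal in (1) is generated by $I_c(\partial F)$. Hence the deformation is a formal smoothing if and only if $F$ is transversal on every chart.

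\item We use the following facts~\cite[III.2.1]{Il71}; see also~\cite{Vi97}. Let $A'\to A$ be a surjection of Artin local $k$-algebras with square zero kernel $J$, and let $Y$ be a scheme or Deligne--Mumford stack flat over $A$, with cotangent complex $L_{Y/A}$. The obstruction to lifting $Y$ to $A'$ lies in $\Ext^2(L_{Y/A},J\otimes\sheaf_Y)$. If it vanishes, the isomorphism classes of liftings form a torsor under $\Ext^1(L_{Y/A},J\otimes\sheaf_Y)$. On a chart, a class is represented by a vector in $(J\otimes\sheaf_Y)^c$, and it acts by adding this vector to the equations.

\item If $X$ is a local complete intersection, then $\mathcal{E}xt^q(L_X,\sheaf_X)$ is $T_X$ for $q=0$, $T^1(X)$ for $q=1$, and zero otherwise. Suppose that $H^1(T^1(X))=H^2(T_X)=0$. By the local to global spectral sequence, $\Ext^1(L_X,\sheaf_X)\to H^0(T^1(X))$ is surjective and $\Ext^2(L_X,\sheaf_X)=0$. In particular every deformation over $k[t]/(t^n)$ extends to a formal deformation.
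\end{enumerate}

\section{Perturbation of equations.}

In the next lemma the entries of $f$ need not form a regular sequence.

\begin{lemma}\label{key}
Let $n\geq1$ and $f,g_1,\dots,g_s\in k[t,x]^c$. Let $Q$ be the cokernel of the matrix $(\partial f\mid g_1,\dots,g_s)$ over the ring $k[t,x]/(f,t^n)$, and suppose that $t^{n-1}Q=0$. Then there is a nonzero polynomial $\delta\in k[a_1,\dots,a_s]$ with the following property. If $\alpha\in k^s$ and $\delta(\alpha)\neq0$, then every $F\in k[x][[t]]^c$ such that
\[
F\equiv f+t^n\sum_i\alpha_ig_i \pmod{t^{2n}}
\]
is transversal.
\end{lemma}

\begin{proof}
Put $\varphi=f+t^n\sum a_ig_i$. Let $u$ be a column of $c$ new variables and $v$ a $c\times N$ matrix of new variables. They stand for the unknown tail of $F$ and its derivative. Let
\[
I=(\varphi+t^{2n}u)+I_c(\partial\varphi+t^{2n}v)\subset k[a,t,x,u,v].
\]
It is enough to find $m$ and $\delta\neq0$ such that
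\begin{equation}\label{relation}
\delta(a)\,t^m\in I+(t^{m+1}).
\end{equation}
Indeed, write $F=f+t^n\sum\alpha_ig_i+t^{2n}h$ and substitute $a=\alpha$, $u=h$, $v=\partial h$. This shows that $(F)+I_c(\partial F)$ contains $t^m$ times a unit of $k[x][[t]]$.

Let $K=k(a_1,\dots,a_s)$ and $S=K[t,x,u,v]/(I)$. If the closure of $\{t\neq0\}$ in $\Spec S$ misses $\{t=0\}$, then $t$ is invertible modulo the $t$-power torsion of $S$. So $t^m(1-tb)=0$ for some $m$ and some $b\in S$, and clearing denominators gives~(\ref{relation}).

Otherwise, over an algebraic closure $\overline{K}$, some integral curve in $\Spec S$ meets $\{t=0\}$ without being contained in it. Normalize the curve and complete it at a zero of $t$. For a suitable parameter $\tau$ we get a $K$-homomorphism
\[
S\to\overline{K}[[\tau]],\qquad t\mapsto\tau^p,\quad p\geq1.
\]
From now on we compute in $\overline{K}[[\tau]]$. The matrix $\partial\varphi+t^{2n}v$ has rank less than $c$, so it is annihilated by a row vector $\lambda$ over $\overline{K}[[\tau]]$ with a unit entry. Thus
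\begin{equation}\label{lambda}
\lambda\,\partial\varphi\equiv0\pmod{t^{2n}}.
\end{equation}
The derivation $\partial/\partial a_i$ extends to $\overline{K}$. Acting on coefficients, it gives a derivation $D_i$ of $\overline{K}[[\tau]]$ with $D_it=0$. Applying $D_i$ to $\varphi+t^{2n}u=0$ we get
\[
\partial\varphi\cdot D_ix+t^ng_i+t^{2n}D_iu=0.
\]
Multiply by $\lambda$. By~(\ref{lambda}), $\lambda g_i\equiv0$ modulo $t^n$. We also have $f\equiv0$ and $\lambda\,\partial f\equiv0$ modulo $t^n$. Therefore $\lambda$ induces a surjection
\[
Q\otimes\overline{K}[[\tau]]/(t^n)\to\overline{K}[[\tau]]/(t^n).
\]
This is impossible, since $t^{n-1}$ kills the source and not the target.
\end{proof}

\section{Smoothing criteria.}

The second part of the following theorem is (A). The first part has no cohomological hypothesis.

\begin{theorem}\label{main}
Let $X$ be a local complete intersection.
\begin{enumerate}
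\item Let $\xi_1,\dots,\xi_s\in\Ext^1(L_X,\sheaf_X)$ be classes whose images generate the sheaf $T^1(X)$. Then there is a nonzero $\delta\in k[a_1,\dots,a_s]$ such that every formal deformation with first order class $\sum\alpha_i\xi_i$, $\delta(\alpha)\neq0$, is a formal smoothing.
\item If $T^1(X)$ is globally generated and $H^1(T^1(X))=H^2(T_X)=0$, then $X$ has a formal smoothing.
\end{enumerate}
\end{theorem}

\begin{proof}
On a chart $\Spec k[x]/(f)$, represent $\xi_i$ by $g_i\in k[x]^c$. The hypothesis of (1) says that $Q=0$ in Lemma~\ref{key} with $n=1$. Let $\delta$ be the product, over a finite cover by charts, of the polynomials given by the lemma. A formal deformation with class $\sum\alpha_i\xi_i$ has equations $F\equiv f+t\sum\alpha_ig_i$ modulo $t^2$ on each chart. They are transversal if $\delta(\alpha)\neq0$, and this proves (1).

Under the hypotheses of (2), classes $\xi_i$ as in (1) exist and every first order deformation extends to a formal one, by \S\ref{prelim}(5). Since $k$ is infinite, there is an $\alpha\in k^s$ with $\delta(\alpha)\neq0$.
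\end{proof}

\begin{remark}\label{effective}
If a formal smoothing of a scheme $X$ is the completion of a proper flat scheme $\mathcal{Y}$ over $k[[t]]$, then the generic fiber of $\mathcal{Y}$ is smooth. Indeed, the subscheme defined by $\Fitt_{\dim X}(\Omega_{\mathcal{Y}/k[[t]]})$ is proper over $k[[t]]$, and $t$ is nilpotent in its local rings along the closed fiber. So it misses the generic fiber. Thus Theorem~\ref{main} gives an actual smoothing when $X$ is proper and its deformations are effective.
\end{remark}

\section{$\QQ$-Gorenstein deformations}

In this section $X$ is reduced, Cohen--Macaulay and Gorenstein in codimension 1, $\omega_X^{[r]}$ is invertible, and the index 1 covers of $X$ are local complete intersections.

On an affine open set $U$ where $\omega_X^{[r]}$ is trivial we have the cover $\tilde U=\Spec\bigoplus_{i\in\ZZ/r}\omega_U^{[i]}$, which is locally \'etale over an index 1 cover. The stacks $[\tilde U/\mu_r]$ glue to a Deligne--Mumford stack $\pi\colon\mathcal{X}\to X$. As in~\cite[section 10]{Tzi10}, we work with the $\QQ$-Gorenstein deformations induced by equivariant deformations of the covers, and $T^1_{qG}(X)=\pi_*T^1(\mathcal{X})$. These deformations correspond to the deformations of $\mathcal{X}$, and $\omega^{[r]}$ is invertible on them~\cite[section 3]{Ha04},~\cite[section 5]{AH11}.

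The functor $\pi_*$ is exact on quasi-coherent sheaves. Moreover $\pi_*T_{\mathcal{X}}=T_X$, since both sheaves are $S_2$ and they agree on the Gorenstein locus. So \S\ref{prelim}(5) applies to $\mathcal{X}$ when $H^1(T^1_{qG}(X))=H^2(T_X)=0$.

\begin{notation}
We fix a finite cover of $X$ by charts $U$ such that $\tilde U=\Spec k[x]/(f)$, $N-c=\dim X$, and the $x_l$ and $f_j$ are homogeneous for the $\ZZ/r$-grading. To find one near $P\in X$, take homogeneous generators of $\sheaf_{\tilde U}$, lift a homogeneous basis of the conormal module over $\sheaf_{X,P}$, and invert a function of degree $0$. On a chart, a formal $\QQ$-Gorenstein deformation is given by the degree zero part $B_0$ of a graded ring
\[
B=\bigoplus_{i\in\ZZ/r}B_i=k[x][[t]]/(F),\qquad\deg F_j=\deg f_j,\quad\deg t=0.
\]
For $d\mid r$, let $B^{(d)}=B/(B_i: d\nmid i)$ be the ring of the fixed locus of $\mu_d$. Let $x^{(d)}$ be the $N_d$ variables of degree divisible by $d$. For $g\in k[x][[t]]^c$, define $g^{(d)}$ by setting the other variables equal to zero and keeping only the $c_d$ entries indexed by the $j$ with $d\mid\deg f_j$. Then
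\[
B^{(d)}=k[x^{(d)}][[t]]/(F^{(d)}).
\]
\end{notation}

The ideal $B_1B_{-1}\subset B_0$ is the image of $\omega\otimes\omega^{[-1]}$, and it cuts out the non-Gorenstein locus.

\begin{definition}\label{defs}
\begin{enumerate}
\item A formal $\QQ$-Gorenstein deformation is \emph{generically Gorenstein} if $B_1B_{-1}$ contains a power of $t$ on every chart.
\item $X$ is \emph{locally smoothable} if every closed point $P$ has a local $\QQ$-Gorenstein smoothing. By this we mean a $\ZZ/r$-graded flat $k[t]$-algebra $B$, finite over the Noetherian local ring $B_0$, such that $B_0[1/t]$ is regular and $B/tB$ is the algebra of the cover over $\sheaf_{X,P}$ or over its completion.
\end{enumerate}
\end{definition}

\begin{theorem}\label{qG}
Suppose that $T^1_{qG}(X)$ is globally generated and that $H^1(T^1_{qG}(X))=H^2(T_X)=0$.
\begin{enumerate}
\item $X$ has a formal $\QQ$-Gorenstein smoothing if and only if it has a generically Gorenstein formal $\QQ$-Gorenstein deformation.
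\item If $X$ is locally smoothable and has finitely many non-Gorenstein points, then it has a formal $\QQ$-Gorenstein smoothing.
\end{enumerate}
\end{theorem}

\begin{corollary}
Assertion \textup{(B)} holds if $\dim X\leq2$.
\end{corollary}

Theorem~\ref{main} does not apply directly to the covers, since $T^1(\tilde U)$ need not be generated by its invariant part. It is so generated where the group acts freely, and this is why Lemma~\ref{key} allows $n>1$. We need two lemmas.

\begin{lemma}\label{purity}
Let $B$ be a local smoothing as in Definition~\ref{defs}, or the ring of a formal $\QQ$-Gorenstein smoothing on a chart. Then $B_1B_{-1}$ contains a power of $t$.
\end{lemma}

\begin{proof}
The ring $B_0[1/t]$ is regular. In the second case this is the Jacobian criterion, because it is an affinoid $k((t))$-algebra of pure dimension $\dim X$ whose differentials are locally generated by $\dim X$ elements. The element $t$ is a nonzerodivisor on $B$ and lies in the Jacobson radical of $B_0$. Hence the $B_i$ are maximal Cohen--Macaulay $B_0$-modules, as they are modulo $t$. Also $B_1B_{-1}$ has height at least $2$, as it does modulo $t$. The $B_i[1/t]$ are therefore projective of rank one. So $B_1B_{-1}[1/t]$ is locally principal of height at least $2$, and it is the unit ideal.
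\end{proof}

\begin{lemma}\label{step}
Assume the hypotheses of Theorem~\ref{qG}. Let $d\mid r$ and let $\mathfrak{X}$ be a formal $\QQ$-Gorenstein deformation. Suppose that, on every chart, $t$ is nilpotent in $B^{(d')}$ whenever $d\mid d'\mid r$ and $d'\neq d$. Then
\begin{enumerate}
\item There is an $e$ such that $t^e\in B^{(d)}_iB^{(d)}_{-i}$ for all $i\in d\ZZ/r\ZZ$ and all charts.
\item For every $n>e$ there is a formal $\QQ$-Gorenstein deformation, equal to $\mathfrak{X}$ modulo $t^n$, with equations $G$ such that $G^{(d)}$ is transversal on every chart.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak{p}$ be a prime of $B^{(d)}$ with $t\notin\mathfrak{p}$. The set of $i$ with $B_i^{(d)}\not\subset\mathfrak{p}$ contains $0$ and is closed under addition. So it is $d'\ZZ/r\ZZ$ for some $d'$ with $d\mid d'\mid r$. Then $\mathfrak{p}$ comes from a prime of $B^{(d')}$, and hence $d'=d$. Thus $t$ lies in the radical of the ideal generated by $B^{(d)}_iB^{(d)}_{-i}$ whenever $d\mid i$. Taking degree zero parts gives (1).

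Let $A=k[t]/(t^n)$ and let $\mathcal{X}_A$ be the deformation of $\mathcal{X}$ given by $\mathfrak{X}$ modulo $t^n$. The sheaf $t\sheaf_{\mathcal{X}_A}$ is a successive extension of copies of $\sheaf_{\mathcal{X}}$, and $\Ext^2(L_{\mathcal{X}},\sheaf_{\mathcal{X}})=0$. Hence the first of the maps
\[
\Ext^1(L_{\mathcal{X}_A/A},\sheaf_{\mathcal{X}_A})\to\Ext^1(L_{\mathcal{X}},\sheaf_{\mathcal{X}})\to H^0(T^1_{qG}(X))
\]
is surjective, and so is the second by \S\ref{prelim}(5). Choose $\xi_1,\dots,\xi_s$ in the first group whose images generate $T^1_{qG}(X)$.

On a chart, let $M$ be the cokernel of $\partial F$ over $B/t^nB$, graded so that the $j$-th basis vector has degree $-\deg f_j$. The $\xi_\nu$ are represented by vectors $g_\nu\in k[t,x]^c$ of degree zero. Since $M_0/tM_0=T^1_{qG}(U)$, they generate $M_0$. Let $M'$ be the cokernel of $\partial F^{(d)}$ over $B^{(d)}/t^nB^{(d)}$. The map $g\mapsto g^{(d)}$ sends $\partial F/\partial x_l$ to a column of $\partial F^{(d)}$ if $d\mid\deg x_l$, and to zero otherwise. So it induces a graded surjection $M\to M'$, and the $g_\nu^{(d)}$ generate $M'_0$. All degrees $i$ occurring in $M'$ are divisible by $d$, and by (1),
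\[
t^eM'_i\subset B^{(d)}_iB^{(d)}_{-i}M'_i\subset B^{(d)}_iM'_0.
\]
Therefore $F^{(d)}$, truncated modulo $t^{2n}$, and the $g_\nu^{(d)}$ satisfy the hypothesis of Lemma~\ref{key}.

Choose $\alpha\in k^s$ with $\delta(\alpha)\neq0$ for the polynomial $\delta$ of every chart. Now $\mathfrak{X}$ modulo $t^{2n}$ is a lifting of $\mathcal{X}_A$ across the square zero ideal $(t^n)/(t^{2n})\cong A$. Translate it by $\sum\alpha_\nu\xi_\nu$ and extend the result to a formal deformation. Its equations can be chosen with $G\equiv F+t^n\sum\alpha_\nu g_\nu$ modulo $t^{2n}$, and then $G^{(d)}$ is transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qG}]
An ideal of a $t$-adically complete ring contains $t^e$ as soon as it does so modulo $t^{e+1}$. So the nilpotence of $t$ in a ring $B^{(d)}$, and the property of being generically Gorenstein, are preserved when Lemma~\ref{step} is applied with $n$ large.

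(1) The condition is necessary by Lemma~\ref{purity}. Conversely, take a generically Gorenstein deformation. For $d'>1$, $B_1$ maps to zero in $B^{(d')}$, so $t$ is nilpotent there. By Lemma~\ref{step} with $d=1$ we may assume in addition that $F$ is transversal on every chart.

Locally on $\Spec B_0[1/t]$ some $b\in B_1$ is a unit, and then $B=B_0[y]/(y^r-b^r)$. So $B[1/t]$ is \'etale and faithfully flat over $B_0[1/t]$. Write $B=B_0[x]/J$, and let $\Omega$ denote continuous differentials over $k[[t]]$. Then $\Omega_B$ is the cokernel of
\[
J/J^2\to(\Omega_{B_0}\otimes B)\oplus\bigoplus_l B\,dx_l .
\]
By \'etaleness the second component is bijective after inverting $t$, so $\Omega_B[1/t]=\Omega_{B_0}\otimes B[1/t]$. By transversality, $\Fitt_{\dim X}$ of this module is the unit ideal. By faithful flatness, $\Fitt_{\dim X}(\Omega_{B_0})$ contains a power of $t$.

(2) Let $d>1$ and consider a chart on which the fixed locus $V(f^{(d)})$ is not empty. We claim that $c_d>N_d$. This locus lies over the non-Gorenstein points, so it is finite and $c_d\geq N_d$. Suppose that $c_d=N_d$. Then $f^{(d)}$ is a regular sequence along $V(f^{(d)})$. Let $B$ be a local smoothing at a point of the image of $V(f^{(d)})$ in $X$. For every $n$, the ring $B/t^nB$ is defined by a homogeneous lifting of $f$ over a localization or completion of $k[x]$. So $B^{(d)}/t^nB^{(d)}$ is defined by a lifting of the regular sequence $f^{(d)}$, and it is nonzero and flat over $k[t]/(t^n)$. Hence $t$ is not nilpotent in $B^{(d)}$. This contradicts Lemma~\ref{purity} and proves the claim.

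By the claim, if $d>1$ and $F^{(d)}$ is transversal, then $t$ is nilpotent in $B^{(d)}$. Start from the trivial deformation and apply Lemma~\ref{step}, with $n$ large, to the divisors $d>1$ of $r$ in decreasing order. At each stage the previous stages supply the hypothesis of the lemma. In the end $t$ is nilpotent in every $B^{(d)}$ with $d>1$. By Lemma~\ref{step}.1 with $d=1$ the deformation is generically Gorenstein, and part (1) applies.
\end{proof}

\section{An example}

We show that (B) fails for $X=\PP(1,1,4,4)$. The second Veronese subring identifies $X$ with
\[
(y_0y_2-y_1^2=0)\subset\PP(1,1,1,2,2),
\]
with coordinates $y_0,y_1,y_2,z_0,z_1$. Its singular locus is the line $\ell=(y_0=y_1=y_2=0)$, along which $X$ is locally the product of $\frac14(1,1)$ and a line. Over $z_i\neq0$ the index 1 cover is the hypersurface $(y_0y_2=y_1^2)\times\mathbb{A}^1$, on which $\mu_2$ acts by changing the signs of the $y_j$. For $t\neq0$ the fibers of $(y_0y_2-y_1^2=t)\times\mathbb{A}^1$ are smooth and $\mu_2$ acts freely on them. So $X$ is locally smoothable.

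The stack $\mathcal{X}$ is the same hypersurface in the weighted projective stack. Hence $T^1(\mathcal{X})$ is the restriction of $\sheaf(2)$ to $y_0=y_1=y_2=0$, and
\[
T^1_{qG}(X)=\sheaf_{\ell}(1),\qquad\ell\cong\PP^1.
\]
This sheaf is globally generated and has no $H^1$. On $\PP(1,1,4,4)$ there is the Euler sequence
\[
0\to\sheaf_X\to\sheaf_X(1)^2\oplus\sheaf_X(4)^2\to T_X\to0,
\]
and $H^2(\sheaf_X(j))=H^3(\sheaf_X)=0$ for all $j$~\cite{Do82}. So $H^2(T_X)=0$, and all the hypotheses of (B) hold.

Suppose that $X$ has a formal $\QQ$-Gorenstein smoothing. The line bundles $\omega^{[2]}$ on its truncations lift $\sheaf_X(-20)$, whose dual is ample. By Grothendieck's existence theorem~\cite[5.1.4, 5.4.5]{EGA}, the deformation and these line bundles come from a flat projective scheme $\mathcal{Y}$ over $k[[t]]$ and a line bundle $\mathcal{L}$ on it. The dualizing sheaf of a Cohen--Macaulay family commutes with base change. So the natural maps $\omega^{\otimes2}\to\omega^{[2]}$ on the truncations come from a map $\omega_{\mathcal{Y}/k[[t]]}^{\otimes2}\to\mathcal{L}$.

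The generic fiber $Y$ is smooth by Remark~\ref{effective}. The support of the cokernel of the last map meets $X$ inside $\ell$, so it meets $Y$ in dimension at most one. A map of line bundles on a smooth threefold that is surjective outside a curve is an isomorphism. Hence $\mathcal{L}|_Y\cong\omega_Y^{\otimes2}$. Since degrees are constant in flat families,
\[
8\,(-K_Y)^3=\sheaf_X(20)^3=\frac{20^3}{16}=500.
\]
This is impossible, because $(-K_Y)^3$ is an integer.

The reason for the failure is that every section of $\sheaf_\ell(1)$ has a zero. For instance, the general fiber of the deformation $y_0y_2-y_1^2=tz_0$ is $\PP(1,1,1,2)$. Its index 1 covers are smooth, but it keeps a point of type $\frac12(1,1,1)$ at the zero of $z_0$ on $\ell$. So smoothing the covers does not smooth $X$, even when $X$ is locally smoothable.

\end{document}
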